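\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\pt}{\widehat{\otimes}_\pi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Spaces of multilinear forms on $C^*$-algebras]{Isomorphic structure of spaces of multilinear forms on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to isomorphism, the Banach spaces of bounded $n$-linear forms and of $n$-homogeneous polynomials on $C[0,1]$ and on $l_\infty$. The main result says that there are exactly three classes, given by $n=1$, $n=2$ and $n\geq 3$. This answers for these spaces a question which Aron raised for $c_0$, where all degrees are known to give different spaces. The same classification holds for all infinite-dimensional von Neumann algebras with separable predual, and for all separable $C^*$-algebras having a self-adjoint element with uncountable spectrum. The quadratic case is singled out by a local property: bilinear forms on a $C^*$-algebra never contain the spaces $l_\infty^m(l_1^N)$ uniformly complemented.
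\end{abstract}
\maketitle

\section{Introduction and contents}

For a Banach space $X$ let $\cL(^nX)$ and $\cP(^nX)$ be the spaces of bounded $n$-linear forms and of bounded $n$-homogeneous polynomials on $X$. The first of them is the dual of the projective tensor power $\pt^nX$. In this paper we ask whether the degree $n$ can be recovered from the isomorphic type of these spaces.

For $X=c_0$ the question has been settled. Diestel asked whether $\pt^2c_0$ and $\pt^3c_0$ are isomorphic (see \cite[p.~517]{CPV06}), and Causey, Galego and Samuel \cite{CGS1} proved that they are not. Aron then asked the same about the duals $\cL(^2c_0)$ and $\cL(^3c_0)$ (see \cite[Problem 1.2]{CGS2}). A negative answer was given in \cite{CGS2}, and Causey and Dilworth \cite{CD} showed that the spaces $\cL(^nc_0)$, $n\geq1$, are pairwise non-isomorphic. These results extend to $C(K)$ with $K$ countable. They rest on estimates for weakly null trees and arrays, and such estimates pass to subspaces. Hence they cannot distinguish the tensor powers of $C[0,1]$, each of which contains every separable space. For $C[0,1]$ and $l_\infty$ even the comparison of the second and third projective tensor powers is left open in \cite{CGS2}.

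Theorem \ref{main}, our main result, answers Aron's question for these two spaces in all degrees. The answer differs from the one for $c_0$: for $m<n$,
$$
\cL(^mC[0,1])\simeq\cL(^nC[0,1])\quad\text{if and only if}\quad m\geq3.
$$
The same is true for polynomials, and with $C[0,1]$ replaced by $l_\infty$, $B(l_2)$ or many other $C^*$-algebras. Together with \cite{CD}, this completes the picture for all compact metric spaces (Corollary \ref{metric}).

To separate the degree two from the higher ones we need an invariant of complemented subspaces. We prove that every factorization of the identity of $l_\infty^{N^2}(l_1^N)$ through the bilinear forms on a $C^*$-algebra has constant at least $cN^{1/6}$ (Theorem \ref{bilinear}). The main tool is the noncommutative Grothendieck inequality. For comparison, Cembranos and Mendoza \cite{CM08} distinguished $l_\infty(l_1)$ from $l_1(l_\infty)$ by their complemented subspaces.

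In degrees $n\geq3$ we identify the space of forms with Johnson's universal conjugate space \cite{Jo72}, or with its analogue of larger cardinality. For this we must place $l_1$-sums of arbitrary finite-dimensional spaces complementably in a triple tensor product (Theorem \ref{trilinear}). The closest earlier results concern cotype. Bri\"et, Naor and Regev \cite{BNR12} used locally decodable codes to show that certain triple products of $l_p$-spaces have no finite cotype. Further cases are treated in the recent preprints \cite{Cot1,Cot2}, the second of which uses amplification by tensor powers. Failure of cotype gives embeddings of all finite-dimensional spaces, whereas we need projections as well.

Our construction borrows several known devices. We use secret sharing and a version of the three-party protocol of Feige, Kilian and Naor \cite{FKN94}. The idea of certifying a statement by local views of such a protocol comes from \cite{IKOS07}. Controlling a repeated test by a multiplicative operator norm is in the spirit of Dinur and Steurer \cite{DS14}. Finally, $l_1$-sums are formed by the diagonal embedding of characters going back to Varopoulos \cite{Va67}. No result from these papers is needed in the proofs.

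Section 2 contains the notation, three quoted facts on $C^*$-algebras (Theorem A) and Johnson's argument in the form we need (Proposition \ref{johnson}). Section 3 treats bilinear forms and Section 4 trilinear forms; these two sections are independent of each other. In Section 5 we combine them and obtain the classification (Theorems \ref{higher} and \ref{main}).

\section{Definitions and basic facts}

\subsection{Multilinear forms and polynomials}
Scalars are complex (for real scalars see Remark \ref{real}). We write $X\simeq Y$ for isomorphic Banach spaces and $B_X$ for the closed unit ball. The identity of $E$ \emph{factors through $X$ with constant $C$} if there are operators $S:E\to X$ and $T:X\to E$ with $TS={\rm id}_E$ and $\|S\|\|T\|\leq C$. A bounded multilinear map is identified with its linearization on the projective tensor product.

The symmetric $n$-linear form $\check P$ associated with $P\in\cP(^nX)$ satisfies $\|P\|\leq\|\check P\|\leq \frac{n^n}{n!}\|P\|$. Thus $\cP(^nX)$ is isomorphic to a complemented subspace of $\cL(^nX)=(\pt^nX)^*$. We also recall that, for a probability measure $\nu$, every operator from a subspace of $X$ into $L_\infty(\nu)$ extends to $X$ with the same norm.

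\subsection{$C^*$-algebras}
Every infinite-dimensional $C^*$-algebra contains an infinite sequence of pairwise orthogonal positive elements of norm one, and hence isometric copies of all $l_\infty^N$. A state $\varphi$ on a $C^*$-algebra $A$ is also regarded as a normal state on $A^{**}$, and we put
$$
|a|_\varphi=\varphi(a^*a+aa^*)^{1/2},\qquad a\in A^{**}.
$$
This is a Hilbertian seminorm. A bilinear form $u$ is \emph{controlled by} $\varphi$ if $|u(a,b)|\leq|a|_\varphi|b|_\varphi$ for all $a,b$.

\medskip
\noindent{\bf Theorem A.} {\it
{\rm (i) (Haagerup \cite{Ha85}; see also \cite[Theorem 7.1]{Pi12})} For every $u\in\cL(^2A)$ there are states $\varphi_1,\dots,\varphi_4$ on $A$ such that
$$
|u(a,b)|\leq\|u\|\big(\varphi_1(a^*a)+\varphi_2(aa^*)\big)^{1/2}\big(\varphi_3(b^*b)+\varphi_4(bb^*)\big)^{1/2}.
$$

{\rm (ii) (Tomczak-Jaegermann \cite{To74})} The dual of every $C^*$-algebra has cotype $2$, with an absolute constant.

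{\rm (iii) (Sakai \cite[Theorem 1.24.3]{Sa71})} If $\omega_1\leq\omega_2$ are normal positive functionals on a von Neumann algebra $M$, then there is $t\in M$, $0\leq t\leq1$, such that $\omega_1(x)=\omega_2(txt)$ for all $x\in M$.}
\medskip

Averaging the four states in (i), we see that every form of norm at most $1/4$ is controlled by a state. A form $u\in\cL(^2A)$ has the Arens extension to $A^{**}\times A^{**}$, given by $\lim_\alpha\lim_\beta u(a_\alpha,b_\beta)$ along bounded weak$^*$ convergent nets from $A$. By the Kaplansky density theorem the nets may be taken $\sigma$-strong$^*$ convergent. So the extension is controlled by every state which controls $u$.

\subsection{Johnson's spaces}
Fix finite-dimensional spaces $G_1,G_2,\dots$ such that every finite-dimensional space is $2$-isomorphic to one of them. For an infinite cardinal $\kappa$ let
$$
\cJ_\kappa=\Big(\bigoplus_{(\alpha,i)\in\kappa\times\mathbb N}G_i\Big)_{l_\infty}.
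$$
For $\kappa=\aleph_0$ this space and the next statement are due to Johnson \cite{Jo72}. His argument works for every $\kappa$.

\begin{proposition}\label{johnson}
Let $Y$ be a Banach space of density at most $\kappa$. If $V$ is isomorphic to a complemented subspace of $Y^*$ and contains a complemented copy of $\cJ_\kappa$, then $V\simeq\cJ_\kappa$.
\end{proposition}
\begin{proof}
Take a dense subset of $Y$ of cardinality at most $\kappa$. Let $\mathcal F$ be the family of its finite subsets and let $Y_F={\rm span}\,F$ for $F\in\mathcal F$. Choose an ultrafilter $\mathcal U$ on $\mathcal F$ containing all the sets $\{F:F\supset F_0\}$. The map $f\mapsto(f|_{Y_F})_F$ sends $Y^*$ into $(\bigoplus_FY_F^*)_{l_\infty}$. It has a contractive left inverse, which takes $(f_F)$ to the continuous extension of the functional $y\mapsto\lim_{\mathcal U}f_F(y)$ defined on $\bigcup_FY_F$. Since $|\mathcal F|\leq\kappa$, it follows that $\cJ_\kappa\simeq V\oplus V'$ for some $V'$.

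Now apply Pe{\l}czy\'nski's decomposition method \cite{Pe60}. As $\cJ_\kappa\simeq l_\infty(\cJ_\kappa)$, we have $\cJ_\kappa\simeq l_\infty(V)\oplus l_\infty(V')\simeq V\oplus\cJ_\kappa$. By assumption $V\simeq V''\oplus\cJ_\kappa$ for some $V''$, and so $V\simeq V\oplus\cJ_\kappa$ as well.
\end{proof}

\section{On complemented subspaces of spaces of bilinear forms}

\begin{theorem}\label{bilinear}
There is an absolute constant $c>0$ with the following property. If $A$ is a $C^*$-algebra and the identity of $l_\infty^{N^2}(l_1^N)$ factors through $\cL(^2A)$ with constant $C$, then $C\geq cN^{1/6}$.
\end{theorem}

We begin with a splitting result. It shows that if a form is controlled by several states, and the parts where these states are large with respect to $\psi$ are almost disjoint, then the form is close to one controlled by a multiple of $\psi$.

\begin{proposition}\label{split}
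Let $\lambda\geq1$, let $\psi,\varphi_1,\dots,\varphi_5$ be states on $A$, and let $t_1,\dots,t_5\in A^{**}$ satisfy $0\leq t_r\leq1$ and
$$
\varphi_r(t_rxt_r)\leq\lambda\psi(x)\quad\text{for all }0\leq x\in A^{**}.
$$
Put $s_r=1-t_r$ and $\delta=\sum_{q<r}\varphi_r(s_q)$. If $u\in\cL(^2A)$ is controlled by each $\varphi_r$, then $u=u'+u''$, where
$$
|u'(a,b)|\leq c_1\lambda|a|_\psi|b|_\psi\quad(a,b\in A),\qquad\|u''\|\leq c_1\sqrt\delta,
$$
and $c_1$ is an absolute constant.
\end{proposition}
\begin{proof}
Extend $u$ to $A^{**}$. For a word $z=(z_1,z_2,z_3,z_4)$ in the symbols $1,s_r,t_r$ put
$$
u_z(a,b)=u(z_1az_2,z_3bz_4),\qquad a,b\in A.
$$
Call $z$ \emph{$r$-good} if each $z_l$ is either $t_r$ or $s_q$ with some $q<r$, and \emph{good} if it is $r$-good for some $r$.

We claim that if $z$ consists of symbols $s_q$ with $q<r$ and of at most $5-r$ symbols $1$, then $u_z$ is a sum of at most $16^{5-r}$ forms $\pm u_{z'}$ with good $z'$. For $r=5$ the word $z$ is itself $5$-good. Let $r<5$ and suppose that the claim holds for $r+1$. Replacing each symbol $1$ in $z$ by $t_r$ gives an $r$-good word $z'$. Substitute $t_r=1-s_r$ and expand. Then $u_{z'}-u_z$ becomes a sum of at most $15$ forms $\pm u_{z''}$, where $z''$ arises from $z$ by replacing at least one symbol $1$ by $s_r$. The inductive hypothesis applies to each $z''$, and the claim follows. In particular, $u=u_{(1,1,1,1)}$ is a sum of at most $16^4$ forms $\pm u_z$ with good $z$.

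Now let $z$ be $r$-good. Consider on $A$ the Hilbertian seminorms
$$
h_l(a)=\varphi_r(z_laa^*z_l)^{1/2}\quad(l=1,3),\qquad h_l(a)=\varphi_r(z_la^*az_l)^{1/2}\quad(l=2,4),
$$
and the corresponding Hilbert spaces $H_l$. Since $0\leq z_l\leq1$ and $u$ is controlled by $\varphi_r$,
$$
|u_z(a,b)|\leq\big(h_1(a)^2+h_2(a)^2\big)^{1/2}\big(h_3(b)^2+h_4(b)^2\big)^{1/2}.
$$
Thus $u_z$ is a contractive form on the diagonal images of $A$ in $H_1\oplus_2H_2$ and $H_3\oplus_2H_4$. Extending it by means of orthogonal projections, we write $u_z$ as a sum of four forms $v_{ll'}$, $l\in\{1,2\}$, $l'\in\{3,4\}$, with $|v_{ll'}(a,b)|\leq h_l(a)h_{l'}(b)$.

We always have $h_l(a)\leq\|a\|$. If $z_l=t_r$, then $h_l(a)\leq\sqrt\lambda\,|a|_\psi$. If $z_l=s_q$ with $q<r$, then $h_l(a)\leq\varphi_r(s_q^2)^{1/2}\|a\|\leq\sqrt\delta\,\|a\|$. Consequently, each $v_{ll'}$ either satisfies $|v_{ll'}(a,b)|\leq\lambda|a|_\psi|b|_\psi$ or has norm at most $\sqrt\delta$. Collecting the terms of these two kinds gives the result with $c_1=4\cdot16^4$.
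\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
Put $m=N^2$ and $\lambda=N^{1/3}$. Let $S:l_\infty^m(l_1^N)\to\cL(^2A)$ have a left inverse $T$, and assume that $\|S\|=1/4$. Let $u_{jk}=Se_{jk}$, where $e_{jk}$, $j\leq m$, $k\leq N$, are the unit vectors, and let $T_{jk}$ be the coordinate functionals of $T$. Then
\begin{equation}\label{rows}
T_{jk}(u_{jk})=1,\qquad\sum_{k=1}^N|T_{jk}(v)|\leq\|T\|\|v\|\quad\text{for all }j\text{ and }v\in\cL(^2A).
\end{equation}

For $\sigma\in\{1,\dots,N\}^m$ and $\varepsilon\in\{\pm1\}^m$ the form $\sum_j\varepsilon_ju_{j\sigma_j}$ has norm at most $1/4$. So it is controlled by a state $\varphi_{\sigma,\varepsilon}$. Let $\varphi_\sigma$ be the average of these states over $\varepsilon$. Since $u_{j\sigma_j}$ is the average of $\varepsilon_j\sum_i\varepsilon_iu_{i\sigma_i}$, the Cauchy--Schwarz inequality shows that $\varphi_\sigma$ controls $u_{j\sigma_j}$ for every $j$.

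Denote by $\E$ the average over all $\sigma$, and by $\E_{jk}$ the average over those with $\sigma_j=k$. Let $\psi=\E\varphi_\sigma$. Theorem A(iii), applied to $\lambda\psi\leq\omega:=\lambda\psi+\varphi_\sigma$, gives $t_\sigma\in A^{**}$ with $0\leq t_\sigma\leq1$ and $\lambda\psi(x)=\omega(t_\sigma xt_\sigma)$. In particular, $\varphi_\sigma(t_\sigma xt_\sigma)\leq\lambda\psi(x)$ for $x\geq0$. Moreover, $s_\sigma=1-t_\sigma$ satisfies
\begin{equation}\label{small}
\lambda\psi(s_\sigma)\leq\omega(1-t_\sigma)\leq\omega(1-t_\sigma^2)=(\lambda+1)-\lambda=1.
\end{equation}
Set
$$
\varphi_{jk}=\E_{jk}\varphi_\sigma,\qquad s_{jk}=\E_{jk}s_\sigma,\qquad s=\E s_\sigma,\qquad d_{jk}=s_{jk}-s.
$$
Then $\frac1N\sum_k\varphi_{jk}=\psi$, and hence $\varphi_{jk}\leq N\psi$.

Regard $\sigma\mapsto s_\sigma$ as a function with values in the Hilbert space given by the inner product $\psi(y^*x)$. Its orthogonal projection onto the mean zero functions of $\sigma_j$ is $\sigma\mapsto d_{j\sigma_j}$. These subspaces are orthogonal for different $j$. By Bessel's inequality and \eqref{small},
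$$
\sum_{j=1}^m\frac1N\sum_{k=1}^N\psi(d_{jk}^2)\leq\E\psi(s_\sigma^2)\leq\frac1\lambda .
$$
Fix $j$ for which $\frac1N\sum_k\psi(d_{jk}^2)\leq\frac1{\lambda m}$. Since $|\varphi_{jk}(d_{jk})|^2\leq N\psi(d_{jk}^2)$, we obtain
\begin{equation}\label{overlap}
\frac1N\sum_k\varphi_{jk}(s_{jk})=\psi(s)+\frac1N\sum_k\varphi_{jk}(d_{jk})\leq\frac1\lambda+\Big(\frac N{\lambda m}\Big)^{1/2}\leq\frac2\lambda .
\end{equation}

Given $k$, choose $\sigma^1,\dots,\sigma^5$ independently and uniformly from $\{\sigma:\sigma_j=k\}$. The expectation of $\delta_k=\sum_{q<r}\varphi_{\sigma^r}(s_{\sigma^q})$ is $10\varphi_{jk}(s_{jk})$. Fix a choice for which $\delta_k$ does not exceed this value. All five states $\varphi_{\sigma^r}$ control $u_{jk}$. Therefore Proposition \ref{split} and \eqref{overlap} give $u_{jk}=u_k'+u_k''$ with
\begin{equation}\label{parts}
|u_k'(a,b)|\leq c_1\lambda|a|_\psi|b|_\psi,\qquad\frac1N\sum_k\|u_k''\|\leq c_1\sqrt{20/\lambda}.
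\end{equation}

Let $H$ be the Hilbert space associated with $(A,|\cdot|_\psi)$, and let $R:\cL(^2H)\to\cL(^2A)$ be the natural map, so that $\|R\|\leq2$. By \eqref{parts}, $u_k'=Rv_k$ with $\|v_k\|\leq c_1\lambda$. By \eqref{rows}, every sum $\sum_k\pm T_{jk}R$ has norm at most $2\|T\|$ in $\cL(^2H)^*$. Since $\cL(^2H)$ is isometric to $B(H)$, Theorem A(ii) yields $(\sum_k\|T_{jk}R\|^2)^{1/2}\leq c_2\|T\|$ with an absolute $c_2$. Hence
$$
1=\frac1N\sum_kT_{jk}(Rv_k+u_k'')\leq c_1\|T\|\Big(\frac{c_2\lambda}{\sqrt N}+\sqrt{\frac{20}\lambda}\Big)=c_1(c_2+\sqrt{20})\,\|T\|N^{-1/6}.
$$
As $\|S\|=1/4$, the theorem follows.
\end{proof}

\section{On complemented subspaces of spaces of trilinear forms}

\begin{theorem}\label{trilinear}
Let $Y=(\bigoplus_{\gamma\in\Gamma}E_\gamma)_{l_1}$, where the $E_\gamma$ are arbitrary nonzero finite-dimensional spaces. There are finite sets $K_\gamma$, each with at least two points, a Radon probability measure $\nu$ on $K=\prod_\gamma K_\gamma$, and operators
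$$
J:Y\to\pt^3C(K),\qquad B:\pt^3L_\infty(\nu)\to Y
$$
such that $\|J\|\leq1$, $\|B\|\leq2e^6$ and $B\,\iota^{\otimes3}J={\rm id}_Y$. Here $\iota:C(K)\to L_\infty(\nu)$ is the natural map.
\end{theorem}

We first work with one finite-dimensional space $E\neq\{0\}$, and we start by replacing its unit ball by a finite set. Choose a basis $e_1,\dots,e_d$ of $E$ such that the coordinates of every $x$ with $\|x\|\leq3/2$ satisfy $|x_s|\leq1/2$. For an integer $N$ let $I=\{1,\dots,d\}\times\{1,\dots,N\}$, and let $G=\{\pm1,\pm i\}^I$, a group under coordinatewise multiplication. Define linear maps $\Lambda:E\to\C^I$, $L:\C^I\to E$ and a set $D\subset G$ by
$$
(\Lambda x)_{sl}=x_s,\qquad Lz=\sum_{s=1}^d\Big(\frac1N\sum_{l=1}^Nz_{sl}\Big)e_s,\qquad D=\{z\in G:\|Lz\|\leq2\}.
$$
Averages of $N$ fourth roots of unity become uniformly dense in $\conv\{\pm1,\pm i\}$ as $N\to\infty$. So we can fix $N$ such that every $x$ with $\|x\|\leq3/2$ lies within $1/2$ of some $Lz$, $z\in G$. Such a $z$ belongs to $D$. Then $\max_{z\in D}\re f(Lz)\geq\|f\|$ for every $f\in E^*$, whence $B_E\subset L(\conv D)$. Permutations of the second index preserve both $D$ and $L$. Averaging over them, we get
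\begin{equation}\label{ball}
\Lambda(B_E)\subset\conv D,\qquad L\Lambda={\rm id}_E.
\end{equation}

Next we express membership in $D$ by three conditions, none of which alone gives information about the element of $D$. Let $\Sigma_1$ be the set of all permutations of $G$, let $\Sigma_2=G$, and let $\Sigma_3$ be the family of subsets of $G$ with $|D|$ elements. Fix arbitrary bijections between $\Sigma_j$ and the group $U_j$ of roots of unity of order dividing $|\Sigma_j|$. A \emph{configuration} is a vector
$$
a=(1,u,v,\xi_1,\eta_1,\xi_2,\eta_2,\xi_3,\eta_3),\qquad u,v\in G,\quad\xi_j,\eta_j\in U_j.
$$
We regard it as a unimodular function on a set $W$ of $2|I|+7$ coordinates, the first of which is labelled $0$. The products $\xi_1\eta_1$, $\xi_2\eta_2$, $\xi_3\eta_3$ encode a permutation $\pi\in\Sigma_1$, an element $g\in\Sigma_2$ and a set $F\in\Sigma_3$, respectively. Consider the following conditions and sets of coordinates:
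$$
\begin{array}{lll}
{\rm (C1)}&g=\pi(u),&V_1=\text{the coordinates of }(1,u,\xi_1,\eta_1,\xi_2,\eta_2),\\
{\rm (C2)}&F=\pi(\bar vD),\quad&V_2=\text{the coordinates of }(1,v,\xi_1,\eta_1,\xi_3,\eta_3),\\
{\rm (C3)}&g\in F,&V_3=\text{the coordinates of }(1,\xi_2,\eta_2,\xi_3,\eta_3).
\end{array}
$$
The sets $V_r$ cover $W$, and each of them contains $0$. Let $Z_r\subset\C^{V_r}$ be the set of restrictions to $V_r$ of the configurations satisfying (C$r$), and let $Z$ be the disjoint union of $Z_1,Z_2,Z_3$.

Call $a\in\C^W$ \emph{admissible} if $a|_{V_r}\in Z_r$ for $r=1,2,3$. Such an $a$ is a configuration with $\pi(u)\in\pi(\bar vD)$. Therefore
\begin{equation}\label{sound}
uv\in D,\qquad\|L(uv)\|\leq2.
\end{equation}
For admissible $a$ let $\beta_a\in\C^Z$ be the indicator function of the three points $a|_{V_r}\in Z_r$. Below, \emph{affine} means constant plus complex linear.

\begin{proposition}\label{affine}
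There is an affine map $\omega:E\to\C^W\otimes\C^Z$ with the following property. For each $x\in B_E$ there is a random admissible vector $a$ such that
$$
\omega(x)=\E(a\otimes\beta_a),\qquad\E L(uv)=x.
$$
\end{proposition}
\begin{proof}
Fix $z\in D$. Choose $u\in G$ and $\pi\in\Sigma_1$ independently and uniformly, and put $v=\bar uz$, $g=\pi(u)$, $F=\pi(\bar vD)$. Since $u=\bar vz\in\bar vD$, we have $g\in F$. Next choose $\xi_j\in U_j$ uniformly, independently of each other and of $(u,\pi)$, and define $\eta_j$ so that the products encode $\pi,g,F$. This gives a random admissible vector $a$ with $uv=z$.

The law of $a|_{V_r}$ does not depend on $z$. For $r=1,2$ this holds because $(u,\pi)$ and $(v,\pi)$ are uniformly distributed. For $r=3$ note that $\Sigma_1$ acts transitively on the pairs $(g,F)\in\Sigma_2\times\Sigma_3$ with $g\in F$. Hence $(g,F)$ is uniform on the set of such pairs and is independent of $(u,v)$.

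For $w\in W$ and $y\in Z_r$, the $(w,y)$ entry of $\E(a\otimes\beta_a)$ equals $\E(a_w\chi_y)$, where $\chi_y$ is the indicator of the event $a|_{V_r}=y$. We have just seen that $\E\chi_y$ does not depend on $z$. There are four cases.
\begin{itemize}
\item If $w\in V_r$, the entry is $y_w\E\chi_y$.
\item If $w\notin V_r$ and $a_w$ is $\xi_j$ or $\eta_j$, then both members of this pair lie outside $V_r$. So $a_w$ is uniform on $U_j$ and independent of $a|_{V_r}$, and the entry does not depend on $z$.
\item If $r=3$ and $a_w$ is a coordinate of $u$ or $v$, then $a_w$ has mean zero and is independent of $a|_{V_3}$. The entry is $0$.
\item If $r=1$ and $a_w=v_t$, $t\in I$, then $a_w=\bar u_tz_t$, and $u_t$ is determined by $y$. The entry is a constant multiple of $z_t$. The case $r=2$, $a_w=u_t=\bar v_tz_t$ is the same.
\end{itemize}
Thus there is an affine map $\omega_0$ on $\C^I$ such that $\E(a\otimes\beta_a)=\omega_0(z)$ for every $z\in D$. Put $\omega=\omega_0\circ\Lambda$. For $x\in B_E$ it remains to choose $z\in D$ at random with mean $\Lambda x$, which is possible by \eqref{ball}.
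\end{proof}

We now define functionals which test admissibility and read off $L(uv)$. For $a\in\C^W$ let $a'\in\C^I$ be its part in the coordinates of $u$. For $y\in Z_2$ let $y''\in G$ be its part in the coordinates of $v$. Given $f\in E^*$, put
$$
\rho_y^f(a)=3f(L(a'y''))\quad(y\in Z_2),\qquad\rho_y^f=0\quad(y\in Z_1\cup Z_3).
$$
Write ${\rm av}_r$ for the average over $V_r$. For $\varepsilon>0$ and $y\in Z_r$ set
$$
\ell_y^f(a)={\rm av}_r(a\bar y)+\varepsilon\rho_y^f(a).
$$
Let $\mu$ be the probability measure on $W$ given by $\int h\,d\mu=\frac13\sum_r{\rm av}_rh$. It charges every point.

\begin{proposition}\label{test}
There are an integer $p\geq2$ and $\varepsilon\in(0,1)$ such that
$$
\frac13\sum_{y\in Z}|\ell_y^f(a)|^p\leq e^{3\varepsilon p}\int|a|^p\,d\mu\qquad\text{for all }a\in\C^W,\ f\in B_{E^*}.
$$
\end{proposition}
\begin{proof}
Suppose not, and fix $\delta\in(0,1)$. For every $p\geq2$ the inequality fails with $\varepsilon=\delta/p$, for some $f_p\in B_{E^*}$ and some $a^{(p)}$ with $\int|a^{(p)}|^pd\mu=1$. Along a subsequence,
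$$
f_p\to f,\qquad a^{(p)}\to a,\qquad|a^{(p)}|^{p/2}\to h,
$$
where $\|a\|_\infty\leq1$, $h\geq0$ and $\int h^2d\mu=1$.

Let $y\in Z_r$. If $|{\rm av}_r(a\bar y)|<1$, then $|\ell_y^{f_p}(a^{(p)})|^p\to0$. Otherwise the function $a\bar y$ is a unimodular constant on $V_r$. As $y_0=1$, this means that $|a_0|=1$ and $y=\bar a_0a|_{V_r}$. In particular, there is at most one such $y$ in $Z_r$. Let $R$ be the set of those $r$ for which it exists, and put $\theta_r=\re\rho_y^f(\bar a_0a)$ for $r\in R$. For this $y$ we write
$$
|\ell_y^{f_p}(a^{(p)})|^p=|{\rm av}_r(a^{(p)}\bar y)|^p\,\Big|1+\frac\delta p\,\frac{\rho_y^{f_p}(a^{(p)})}{{\rm av}_r(a^{(p)}\bar y)}\Big|^p.
$$
The second factor tends to $e^{\delta\theta_r}$. By Jensen's inequality the first one is at most $({\rm av}_r|a^{(p)}|^{p/2})^2$. Letting $p\to\infty$, we obtain
\begin{equation}\label{limit}
e^{3\delta}\leq\frac13\sum_{r\in R}({\rm av}_rh)^2e^{\delta\theta_r}.
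\end{equation}
The numbers $\theta_r$ are bounded independently of $\delta$. If $R=\{1,2,3\}$, then $\bar a_0a$ is admissible, and \eqref{sound} gives
\begin{equation}\label{theta}
\tfrac13(\theta_1+\theta_2+\theta_3)\leq2.
\end{equation}

Now let $\delta\to0$ along a sequence for which $R$ is fixed and $h$ converges to some $h_*$. By \eqref{limit},
$$
1\leq\frac13\sum_{r\in R}({\rm av}_rh_*)^2\leq\frac13\sum_{r=1}^3{\rm av}_r(h_*^2)=1.
$$
Hence $h_*$ is constant on $V_r$ for $r\in R$ and vanishes on $V_r$ for $r\notin R$. Since the sets $V_r$ cover $W$ and have a common point, $h_*\equiv1$ and $R=\{1,2,3\}$. Thus ${\rm av}_rh\to1$ for each $r$, while $\frac13\sum_r({\rm av}_rh)^2\leq1$. From \eqref{limit} and \eqref{theta} we get
$$
1+3\delta\leq\frac13\sum_r({\rm av}_rh)^2(1+\delta\theta_r)+O(\delta^2)\leq1+2\delta+o(\delta),
$$
which is impossible.
\end{proof}

The number $\varepsilon$ depends on $E$. We remove this dependence by taking a tensor power and extracting its linear part.

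\begin{proposition}\label{one}
There are finite probability spaces $\Omega$ and $Q$ without null points, a finite set $\mathcal Z$ partitioned into sets $\mathcal Z_q$, $q\in Q$, and linear maps
$$
J_E:E\to\C^\Omega\otimes\C^{\mathcal Z},\qquad B_E^{\,\prime}:\C^\Omega\otimes\C^{\mathcal Z}\to E
$$
with $B_E^{\,\prime}J_E={\rm id}_E$ and the following properties.

{\rm (i)} If $\|x\|\leq1$, then $J_Ex$ is a convex combination of tensors $a\otimes\beta$, where $\|a\|_\infty\leq1$ and $\beta$ is the indicator of a set meeting each $\mathcal Z_q$ in exactly one point.

{\rm (ii)} Put $\beta^\#(q)=\sum_{y\in\mathcal Z_q}|\beta(y)|$. If $\|a\|_\infty\leq1$ and $\|\beta^\#\|_\infty\leq1$, then
$$
\|B_E^{\,\prime}(a\otimes\beta)\|\leq e^6\big(\|a\|_{L_2(\Omega)}^2+\|\beta^\#\|_{L_1(Q)}\big).
$$
\end{proposition}
\begin{proof}
Take $p$ and $\varepsilon$ from Proposition \ref{test}, and an integer $k$ with $1\leq k\varepsilon\leq2$. Let $\Omega=(W^k,\mu^{\otimes k})$, let $Q=\{1,2,3\}^k$ with the uniform measure, and let $\mathcal Z=Z^k$, $\mathcal Z_q=Z_{q_1}\times\dots\times Z_{q_k}$. Define a functional on $\C^W\otimes\C^Z$ by
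$$
\tau_f(a\otimes\beta)=\frac13\sum_{y\in Z}\ell_y^f(a)\beta(y).
$$
It is affine in $f$. For admissible $a$ we have $\tau_f(a\otimes\beta_a)=1+\varepsilon f(L(uv))$. Hence, by Proposition \ref{affine},
\begin{equation}\label{pair}
\tau_f(\omega(x))=1+\varepsilon f(x),\qquad\|x\|\leq1.
\end{equation}
Identify $(\C^W\otimes\C^Z)^{\otimes k}$ with $\C^\Omega\otimes\C^{\mathcal Z}$. With the normalized Haar measure on the unit circle $\mathbb T$, put
$$
J_Ex=\int_{\mathbb T}\bar\zeta\,\omega(\zeta x)^{\otimes k}\,d\zeta,\qquad f\circ B_E^{\,\prime}=\frac1{k\varepsilon}\int_{\mathbb T}\bar\xi\,\tau_{\xi f}^{\otimes k}\,d\xi .
$$
Since $\omega$ and $\tau$ are affine, these integrals are the homogeneous parts of degree one of polynomials in $x$ and in $f$. So both maps are well defined and linear. For $\|x\|\leq1$, formula \eqref{pair} gives
$$
f(B_E^{\,\prime}J_Ex)=\frac1{k\varepsilon}\int_{\mathbb T}\int_{\mathbb T}\bar\zeta\bar\xi\,\big(1+\varepsilon\zeta\xi f(x)\big)^k\,d\zeta\,d\xi=f(x).
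$$
Thus $B_E^{\,\prime}J_E={\rm id}_E$. Property (i) follows from Proposition \ref{affine}, because the factor $\bar\zeta$ can be absorbed in $a$ and the convex hull in question is compact.

To prove (ii), let $\|f\|\leq1$ and give each point of $Z$ the mass $1/3$. By Proposition \ref{test}, the operator $a\mapsto(\ell_y^f(a))_y$ from $L_p(W,\mu)$ to $L_p(Z)$ has norm at most $e^{3\varepsilon}$. Applying it in one variable at a time, we see that its $k$-th tensor power has norm at most $e^{3k\varepsilon}\leq e^6$ from $L_p(\Omega)$ to $L_p(Z^k)$. If $1/p+1/p'=1$, then $\|\beta\|_{L_{p'}(Z^k)}\leq\|\beta^\#\|_{L_{p'}(Q)}$. Therefore, by the inequalities of H\"older and Young,
$$
|\tau_f^{\otimes k}(a\otimes\beta)|\leq e^6\|a\|_p\|\beta^\#\|_{p'}\leq e^6\big(\|a\|_p^p+\|\beta^\#\|_{p'}^{p'}\big)\leq e^6\big(\|a\|_2^2+\|\beta^\#\|_1\big).
$$
In the last step we used $|a|\leq1$, $\beta^\#\leq1$ and $p\geq2$. Since $k\varepsilon\geq1$, this proves (ii).
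\end{proof}

\begin{proof}[Proof of Theorem \ref{trilinear}]
Apply Proposition \ref{one} to each $E_\gamma$, and denote the resulting objects by $\Omega_\gamma$, $Q_\gamma$, $\mathcal Z_\gamma$, $\mathcal Z_{\gamma q}$, $J_\gamma$, $B'_\gamma$. Let
$$
K_\gamma=\Omega_\gamma\times Q_\gamma\times\{\pm1\}\times\{\pm1\}^{\mathcal Z_\gamma}.
$$
Let $\nu$ be the product measure on $K$, the signs being uniform. The coordinate functions on $K$ are denoted by $w_\gamma$, $q_\gamma$, $r_\gamma$ and $r_{\gamma y}$, $y\in\mathcal Z_\gamma$. For $y\in\mathcal Z_{\gamma q}$ put $g_{\gamma y}=r_{\gamma y}\chi_{\{q_\gamma=q\}}\in C(K)$. Define a linear map $I_\gamma:\C^{\Omega_\gamma}\otimes\C^{\mathcal Z_\gamma}\to\pt^3C(K)$ by
$$
I_\gamma(\alpha\otimes\beta)=r_\gamma\alpha(w_\gamma)\otimes\sum_{y\in\mathcal Z_\gamma}\beta(y)\,g_{\gamma y}\otimes g_{\gamma y}.
$$
If $\beta$ is the indicator of a set as in Proposition \ref{one}(i), then the functions $g_{\gamma y}$ with $\beta(y)=1$ have disjoint supports. The last sum is then the average of $(\sum\pm g_{\gamma y})\otimes(\sum\pm g_{\gamma y})$ over all choices of signs, taken the same in both factors. So its projective norm is at most $1$. Hence $\|I_\gamma J_\gamma\|\leq1$, and $J(x_\gamma)_\gamma=\sum_\gamma I_\gamma J_\gamma x_\gamma$ defines a contraction on $Y$.

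Let $a,b,c\in L_\infty(\nu)$. Denote by $\E_0$ the conditional expectation with respect to all the variables $w_\gamma,q_\gamma$, that is, integration over the signs. Put
$$
\hat a_\gamma=\E_0(ar_\gamma),\qquad\hat b_{\gamma y}=\E_0(br_{\gamma y}),\qquad\hat c_{\gamma y}=\E_0(cr_{\gamma y}).
$$
For $w\in\Omega_\gamma$ and $y\in\mathcal Z_{\gamma q}$ define
$$
\alpha_\gamma(w)=\E(\hat a_\gamma\mid w_\gamma=w),\qquad\beta_\gamma(y)=\E(\hat b_{\gamma y}\hat c_{\gamma y}\mid q_\gamma=q),
$$
and set
$$
B(a\otimes b\otimes c)=\big(B'_\gamma(\alpha_\gamma\otimes\beta_\gamma)\big)_{\gamma\in\Gamma}.
$$
This expression is trilinear in $(a,b,c)$. Suppose that $a,b,c$ have norm at most $1$. For every finite $\Gamma_0\subset\Gamma$, the Bessel and Cauchy--Schwarz inequalities give
$$
\sum_{\gamma\in\Gamma_0}|\hat a_\gamma|^2\leq1,\qquad\sum_{\gamma\in\Gamma_0}\sum_{y\in\mathcal Z_\gamma}|\hat b_{\gamma y}\hat c_{\gamma y}|\leq1\qquad\nu\text{-a.e.}
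$$
It follows that $\|\alpha_\gamma\|_\infty\leq1$, $\|\beta_\gamma^\#\|_\infty\leq1$, $\sum_\gamma\|\alpha_\gamma\|_2^2\leq1$ and $\sum_\gamma\|\beta^\#_\gamma\|_1\leq1$. By Proposition \ref{one}(ii), $B$ takes values in $Y$ and $\|B\|\leq2e^6$.

Finally, take $a=r_\gamma\alpha(w_\gamma)$ and $b=c=g_{\gamma y}$. Then $\alpha_\gamma=\alpha$, the function $\beta_\gamma$ is the indicator of $\{y\}$, and $\alpha_{\gamma'}=0$ for $\gamma'\neq\gamma$. Thus $B\iota^{\otimes3}I_\gamma$ equals $B'_\gamma$ followed by the inclusion of $E_\gamma$ in $Y$. Since $B'_\gamma J_\gamma$ is the identity, so is $B\iota^{\otimes3}J$.
\end{proof}

\begin{corollary}\label{poly}
Let $Y$ and $K$ be as in Theorem \ref{trilinear}, and let $n\geq3$. Suppose that a Banach space $X$ contains a $\lambda$-isomorphic copy of the $l_\infty$-sum $C(K)^n$. Then the identity of $Y^*$ factors through $\cP(^nX)$ with a constant depending only on $n$ and $\lambda$.
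\end{corollary}
\begin{proof}
By the extension property of $L_\infty(\nu)$, there are operators $j_l:C(K)\to X$ and $R_l:X\to L_\infty(\nu)$, $1\leq l\leq n$, such that $\|j_l\|\leq\lambda$, $\|R_l\|\leq1$, $R_lj_l=\iota$ and $R_lj_{l'}=0$ for $l\neq l'$. For $f\in Y^*$ define a polynomial by
$$
(Sf)(x)=f\big(B(R_1x\otimes R_2x\otimes R_3x)\big)\prod_{l=4}^n\int R_lx\,d\nu .
$$
For $P\in\cP(^nX)$ let $TP\in Y^*$ be the composition of $J$ with the trilinear form
$$
(a,b,c)\mapsto n!\,\check P(j_1a,j_2b,j_3c,j_41,\dots,j_n1)
$$
on $C(K)$. If $P=Sf$, then only the identity permutation contributes to the symmetrization, and this form is $f\circ B\circ\iota^{\otimes3}$. Hence $TS={\rm id}_{Y^*}$, while $\|S\|\leq2e^6$ and $\|T\|\leq(n\lambda)^n$.
\end{proof}

\section{Isomorphism between $\cL(^mA)$ and $\cL(^nA)$}

In degrees at least three no algebraic structure is needed.

\begin{theorem}\label{higher}
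Let $X$ be a Banach space of infinite density $\kappa$ which contains an isomorphic copy of $C(\{0,1\}^\kappa)$. Then
$$
\cL(^nX)\simeq\cP(^nX)\simeq\cJ_\kappa\qquad\text{for every }n\geq3.
$$
\end{theorem}
\begin{proof}
Apply Theorem \ref{trilinear} with $\Gamma=\kappa\times\mathbb N$ and $E_{(\alpha,i)}=G_i^*$, so that $Y^*=\cJ_\kappa$. The space $K\times\{1,\dots,n\}$ is a product of $\kappa$ finite sets, each with at least two points. Group the factors into $\kappa$ countably infinite families. The product of each family is a Cantor set, so $K\times\{1,\dots,n\}$ is homeomorphic to $\{0,1\}^\kappa$. Therefore $X$ contains a copy of $C(K)^n$.

By Corollary \ref{poly}, the space $\cP(^nX)$, and hence also $\cL(^nX)$, contains a complemented copy of $\cJ_\kappa$. Both spaces are isomorphic to complemented subspaces of the dual of $\pt^nX$, a space of density $\kappa$. It remains to use Proposition \ref{johnson}.
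\end{proof}

\begin{proposition}\label{distinct}
Let $A$ be an infinite-dimensional $C^*$-algebra, and let $A_1$ be any $C^*$-algebra.

{\rm (i)} For $n\geq3$, neither $\cP(^nA)$ nor $\cL(^nA)$ is isomorphic to a complemented subspace of $\cL(^2A_1)$.

{\rm (ii)} For $n\geq2$, neither $\cP(^nA)$ nor $\cL(^nA)$ is isomorphic to a subspace of $A_1^*$.
\end{proposition}
\begin{proof}
It suffices to consider $\cP(^nA)$. If $\Gamma$ is a single point, then $K$ is finite and $C(K)^n$ embeds isometrically in $A$. By Corollary \ref{poly}, for $n\geq3$ the identities of all finite-dimensional spaces factor through $\cP(^nA)$ with the same constant. Together with Theorem \ref{bilinear}, this proves (i).

In view of Theorem A(ii), for (ii) it is enough to find the spaces $l_\infty^N$ uniformly in $\cP(^nA)$. For $n\geq3$ this has just been done. For $n=2$ take an isometry $j:l_\infty(\mathbb Z_N)\to A$ and a left inverse $R$ of norm one. Given scalars $c_\chi$ indexed by the characters of $\mathbb Z_N$, put $P(x)=\sum_\chi c_\chi\widehat{Rx}(\chi)^2$. Parseval's identity gives $\|P\|\leq\max|c_\chi|$. Since $P(j\chi)=c_\chi$, equality holds.
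\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be either

{\rm (a)} a separable $C^*$-algebra containing a self-adjoint element with uncountable spectrum, for example $C[0,1]$, or

{\rm (b)} an infinite-dimensional von Neumann algebra with separable predual, for example $l_\infty$ or $B(l_2)$.

\noindent Then, for $1\leq m<n$,
$$
\cL(^mA)\simeq\cL(^nA)\iff\cP(^mA)\simeq\cP(^nA)\iff m\geq3.
$$
For $n\geq3$ both $\cL(^nA)$ and $\cP(^nA)$ are isomorphic to $\cJ_{\aleph_0}$ in case {\rm (a)}, and to $\cJ_{\mathfrak c}$ in case {\rm (b)}, where $\mathfrak c=2^{\aleph_0}$.
\end{theorem}
\begin{proof}
For $m=1$ and $m=2$ the spaces are not isomorphic by Proposition \ref{distinct}. It remains to check the assumption of Theorem \ref{higher}.

In case (a), let $h$ be a self-adjoint element with uncountable spectrum $\sigma$, and choose a Cantor set $\Delta\subset\sigma\setminus\{0\}$. By Borsuk's linear extension theorem, $C(\Delta)$ embeds in the space of continuous functions on $\sigma\cup\{0\}$ vanishing at $0$. This space is the $C^*$-algebra generated by $h$. So Theorem \ref{higher} applies with $\kappa=\aleph_0$.

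In case (b), the algebra $A$ has cardinality $\mathfrak c$ and contains $l_\infty$, so its density is $\mathfrak c$. The compact space $\{0,1\}^{\mathfrak c}$ is separable, and hence $C(\{0,1\}^{\mathfrak c})$ embeds in $l_\infty$. So Theorem \ref{higher} applies with $\kappa=\mathfrak c$.
\end{proof}

\begin{corollary}\label{metric}
Let $K$ be an infinite compact metric space and $1\leq m<n$. Then $\cL(^mC(K))\simeq\cL(^nC(K))$ if and only if $K$ is uncountable and $m\geq3$.
\end{corollary}
\begin{proof}
If $K$ is uncountable, then it contains a Cantor set, and so some real continuous function on $K$ has uncountable range. Thus Theorem \ref{main}(a) applies. If $K$ is countable, then $\cL(^nC(K))$ is the $n$-fold injective tensor power of $l_1$, and these powers are pairwise non-isomorphic by \cite{CD}.
\end{proof}

\begin{remark}
{\rm Proposition \ref{distinct}(i) implies, by duality, that $\pt^2A$ and $\pt^nA$, $n\geq3$, are not isomorphic for any infinite-dimensional $C^*$-algebra $A$. This covers \cite[Problem 1.1]{CGS2}. In the other direction, Theorem \ref{higher} shows that in higher degrees very different spaces have isomorphic spaces of forms. For instance,
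$$
\cL(^3l_\infty)\simeq\cL(^4B(l_2))\simeq\cP(^5H^\infty).
$$}
\end{remark}

\begin{remark}\label{real}
{\rm The classification of the spaces $\cL(^nX)$ also holds for the real spaces $X=C[0,1]$ and $X=l_\infty$. The complexification of $\cL(^nX)$ is isomorphic to $\cL(^nX_\C)$, which gives the negative statements. For $n\geq3$, Theorem \ref{main} shows that $\cL(^nX)\oplus\cL(^nX)$ contains a complemented copy of the real space $\cJ_\kappa$, where $\kappa$ is the density of $X$. This sum is complemented in $\cL(^n(X\oplus X))\simeq\cL(^nX)$, and Proposition \ref{johnson} is valid over the reals.}
\end{remark}

\begin{remark}
{\rm The algebra of compact operators on $l_2$ is not covered by Theorem \ref{main}. Proposition \ref{distinct} separates the degrees $1$ and $2$ from the higher ones for it too, but we do not decide here whether all the higher degrees give isomorphic spaces.}
\end{remark}

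\end{document}
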